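\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\:}{\colon}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\bec}{\natural}
\newcommand{\bu}{\bullet}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Loc}{\mathsf{Loc}}

\newcommand{\id}{\mathrm{id}}
\newcommand{\smodl}{{\operatorname{\mathsf{--mod}}}}
\newcommand{\bmodl}{{\operatorname{\mathbf{--mod}}}}
\newcommand{\abs}{{\mathsf{abs}}}
\newcommand{\co}{{\mathsf{co}}}
\newcommand{\ctr}{{\mathsf{ctr}}}
\newcommand{\bproj}{{\mathbf{proj}}}
\newcommand{\binj}{{\mathbf{inj}}}

\newcommand{\sA}{\mathsf A}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sH}{\mathsf H}
\newcommand{\sL}{\mathsf L}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
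\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bM}{\mathbf M}
\newcommand{\bS}{\mathbf S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\boZ}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Hereditary abelian DG-categories and \\
well generated triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We prove that every algebraic well generated triangulated category is
the absolute derived category of a Grothendieck abelian DG-category of
homological dimension at most two.
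 Over a field, dimension one suffices and dimension zero does not.
 The abelian DG-category can be chosen to have enough projective
objects, so that its coderived and contraderived categories, in
the senses of both Positselski and Becker, are the same triangulated
category.
 It can also be chosen so that any prescribed set of Verdier
localizations at sets of objects is induced by Gabriel localizations.
 Functors given by DG-bimodules are induced by exact
colimit-preserving DG-functors between such abelian DG-categories.
 The construction uses perpendicular categories to simple modules over
free algebras.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

 Derived categories of Grothendieck abelian categories are rather special
among triangulated categories.
 They carry nondegenerate t-structures, which already excludes
every nonzero $2$-periodic category.
 If the abelian category is hereditary, then each complex is
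isomorphic to the direct sum of its shifted cohomology objects, and very
few triangulated categories are left.

 For derived categories of the second kind, the role of abelian
categories is taken over by the \emph{abelian DG-categories} of
Positselski~\cite{Pedg}.
 Such a DG-category $\bA$ comes with an abelian category of ``underlying
graded objects'', whose homological dimension we call the homological
dimension of~$\bA$.
 It also has an absolute derived category and, under suitable
assumptions, a coderived and a contraderived category.
 The last two exist in the versions of Positselski~\cite{Pkoszul,Pedg}
and of Becker~\cite{Bec,PS}.
 The paper~\cite{Pedg} gives sufficient conditions for all of these
to coincide, and for inclusions of DG-subcategories to induce fully
faithful triangulated functors.
 Positselski and \v S\v tov\'\i\v cek~\cite{PS} proved that
Becker's categories are well generated in the sense of
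Neeman~\cite{Neem}.

 These results go from abelian DG-categories to triangulated
categories.
 The present paper goes in the opposite direction.
 We ask which triangulated categories the theory produces, how large
a homological dimension is needed to produce them, and which
triangulated functors come from exact functors.

 It turns out that there are no restrictions beyond the obvious ones,
even in the smallest dimensions.
 \emph{Every algebraic well generated triangulated category is
the absolute derived category of a Grothendieck abelian DG-category with
enough projective objects and homological dimension at most two.
 For triangulated categories defined over a field, the abelian
DG-category can be chosen hereditary.}
 In general, over a commutative ring of finite global dimension~$g$,
we obtain the bound $g+1$.
 For such a DG-category, all five derived categories of the second
kind agree.
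 So the absolute derived categories in finite homological dimension,
the Becker coderived categories, and the Becker contraderived categories
form one and the same class, which has an intrinsic description.
 See Theorem~\ref{realization-thm} and
Corollary~\ref{characterization-cor}.

 The same holds for inclusions and localizations.
 Given any set of localizing subcategories in the triangulated category,
each generated by a set of objects, we can choose the abelian
DG-category so that all of them come from localizing Serre
subcategories.
 The Verdier quotients then come from the Gabriel quotients.
 More generally, every functor given by a DG-bimodule is
induced, for suitable abelian DG-categories, by an exact
colimit-preserving DG-functor (Theorem~\ref{functors-thm}).

 One consequence can be stated without DG-categories: every algebraic
well generated triangulated category is the stable category of
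Gorenstein projective objects of a Gorenstein Grothendieck category of
dimension at most two, or at most one over a field
(Corollary~\ref{gorenstein-cor}).
 Over a field, the bound in the main theorem is optimal.
 Indeed, Grothendieck abelian DG-categories of homological dimension zero
only produce triangulated categories in which every morphism splits
(Theorem~\ref{dimension-zero-thm}).

 Here is the idea of the proof.
 By a theorem of Porta~\cite{Por}, the triangulated category is
a quotient of a derived category of DG-modules by the localizing
subcategory generated by some DG-modules~$X_i$.
 One would like to form the corresponding quotient of the abelian
category of DG-modules.
 This fails, since a Serre subcategory containing $X_i$ contains all
its submodules, and these have nothing to do with the homotopy type
of~$X_i$.
 We remove the submodules.
 Adjoining free generators $t$, $d(t)$ to a DG-algebra does not change its
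derived category, and the elements~$t$ can be made to act on $X_i$ by
arbitrary linear operators.
 Over a field, this turns $X_i$ into a simple graded module.
 If the DG-algebra is free as a graded algebra, then $X_i$ also has
projective dimension at most one.
 Simplicity makes the Gabriel quotient have the right derived category,
and the bound on the projective dimension makes the section functor
exact.

 The closest earlier results known to us concern compactly generated
categories over a field.
 Positselski showed that the derived category of a cofibrant DG-algebra
is its absolute derived category~\cite[Theorem~9.4]{Pkoszul};
our Proposition~\ref{cell-prop} extends this to other ground rings.
 Koszul duality identifies the derived category of a DG-algebra or
a DG-category with a coderived category of
comodules~\cite[Section~6]{Pkoszul}, \cite{HL}.
 The abelian DG-categories in these results are locally coherent, and
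so their coderived categories are necessarily compactly
generated~\cite[Theorem~0.2]{PS}.
 Perpendicular categories to modules of projective dimension one go
back to Geigle and Lenzing~\cite{GL}, and were used in~\cite{Pper} to
construct abelian categories with enough projectives.
 The passage from a pair of Ext-orthogonal abelian subcategories to
a semiorthogonal decomposition is known for conventional derived
categories~\cite{KS,CX}, and Section~\ref{gabriel-secn} follows
that pattern.
 For smashing localizations, a different kind of realization, by
homological epimorphisms of DG-categories, was given by Nicol\'as
and Saor\'\i n~\cite{NS}.

 Two questions are \emph{not} answered here.
 We do not know whether the bound two over $\boZ$ can be lowered to one.
 Nor do we decide when Positselski's and Becker's constructions agree
for a given abelian DG-category of infinite homological dimension,
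which is the problem stated at the end of~\cite{Pedg}.
 Our results only show that each of Becker's categories is
Positselski's category of some other abelian DG-category.

\section{Preliminaries}

\subsection{Abelian DG-categories}
 All gradings are by the integers.
 Let $\bA$ be a DG-category with finite direct sums, shifts, and cones.
 We denote by $\bA^0$, \,$\sZ^0(\bA)$, and $\sH^0(\bA)$ the categories
whose morphisms are, respectively, all morphisms of degree~$0$,
the closed ones, and their homotopy classes.
 For an object $X\in\bA$, put $\Xi(X)=\cone(\id_X)[-1]$.
 There is a sequence of closed morphisms
\begin{equation} \label{Xi-sequence}
 0\rarrow X[-1]\rarrow\Xi(X)\rarrow X\rarrow0,
\end{equation}
which is split exact in~$\bA^0$.

 We recall some notions from~\cite[Sections~3, 4.6, and~9.1]{Pedg}.
 The DG-category $\bA$ is \emph{abelian} if $\sZ^0(\bA)$ is an abelian
category.
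 The category of underlying graded objects is $\sZ^0(\bA^\bec)$, where
$\bA^\bec$ is a DG-category whose objects are the objects of $\bA$
equipped with a contracting homotopy of square zero.
 If $\bA$ is abelian, then $\sZ^0(\bA^\bec)$ is abelian as well.
 There is an exact functor $\Phi\:\sZ^0(\bA)\rarrow\sZ^0(\bA^\bec)$,
which extends to a fully faithful functor on~$\bA^0$.
 It has an exact left adjoint $\Psi^+$, which forgets the homotopy,
and an exact right adjoint $\Psi^+[1]$.
 One has $\Psi^+\Phi\simeq\Xi$.

 The \emph{homological dimension} of $\bA$ is that of the abelian
category $\sZ^0(\bA^\bec)$, and $\bA$ is \emph{hereditary} if this
dimension is at most one.
 We say that $\bA$ has \emph{enough projectives} if $\sZ^0(\bA^\bec)$
does; then $\sZ^0(\bA)$ has enough projectives, too.
 The abelian DG-category $\bA$ is \emph{Grothendieck} if $\sZ^0(\bA)$
is a Grothendieck category.
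 In this case $\bA$ has coproducts and $\sZ^0(\bA^\bec)$ is
Grothendieck~\cite[Proposition~9.4]{Pedg}.
 An object $X$ is \emph{graded-injective} or \emph{graded-projective}
if $\Phi(X)$ is injective or projective, respectively.
 These objects form full DG-subcategories $\bA_\binj$ and~$\bA_\bproj$.

 For a DG-ring $R$, left DG-modules form a Grothendieck abelian
DG-category $R\bmodl$.
 We write $R^*$ and $M^*$ for the underlying graded ring of $R$ and
the underlying graded module of a DG-module~$M$.
 By~\cite[Proposition~3.1 and Example~3.17]{Pedg}, the category
$\sZ^0((R\bmodl)^\bec)$ is the category $R^*\smodl$ of graded modules,
and $\Phi$ is the functor $M\longmapsto M^*$.
 Its left adjoint is denoted by $G^+$ in this case.
 For every graded module $N^*$ there is an exact sequence
\begin{equation} \label{G-sequence}
 0\rarrow N^*\rarrow G^+(N^*)^*\rarrow N^*[-1]\rarrow0,
\end{equation}
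and for every DG-module $M$ one has $G^+(M^*)\simeq\Xi(M)$.

\subsection{Derived categories of the second kind}
 The \emph{absolutely acyclic} objects of an abelian DG-category $\bA$
form the thick subcategory of $\sH^0(\bA)$ generated by
the totalizations of short exact sequences in $\sZ^0(\bA)$.
 They include the totalizations of all finite exact
complexes~\cite[Lemma~5.9]{Pedg}.
 The quotient of $\sH^0(\bA)$ by this subcategory is the \emph{absolute
derived category} $\sD^\abs(\bA)$.
 Closing the subcategory under coproducts or under products, when these
are exact, one obtains Positselski's \emph{coderived category}
$\sD^\co(\bA)$ and \emph{contraderived category} $\sD^\ctr(\bA)$.

\begin{thm}[{\cite[Theorems~5.5--5.6 and their proofs]{Pedg}}]
\label{finite-dim-thm}
 Let $\bA$ be a Grothendieck abelian DG-category of finite homological
dimension. \par
\textup{(a)} Every object has a finite coresolution in $\sZ^0(\bA)$ by
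graded-injective objects.
 For $X\in\bA$ and $E\in\bA_\binj$, the natural map
$\Hom_{\sH^0(\bA)}(X,E)\rarrow\Hom_{\sD^\abs(\bA)}(X,E)$ is bijective.
 The natural functors $\sH^0(\bA_\binj)\rarrow\sD^\abs(\bA)\rarrow
\sD^\co(\bA)$ are equivalences. \par
\textup{(b)} If $\bA$ has products and enough projectives, then
the natural functors $\sH^0(\bA_\bproj)\rarrow\sD^\abs(\bA)\rarrow
\sD^\ctr(\bA)$ are equivalences.
\end{thm}

 For Becker's versions, we only need the following result.

\begin{thm}[{\cite[Sections~6--7]{PS}}] \label{becker-thm}
 The Becker coderived category of a Grothendieck abelian DG-category
$\bA$ is equivalent to $\sH^0(\bA_\binj)$.
 The Becker contraderived category of a locally presentable abelian
DG-category $\bB$ with enough projectives is equivalent to
$\sH^0(\bB_\bproj)$.
 Both triangulated categories are well generated.
\end{thm}

\subsection{Verdier and Gabriel localizations}
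\label{localizations-subsecn}
 Let $\sX$ be a set of objects in the conventional derived category
$\sD(R)$ of a DG-ring or a small DG-category.
 Denote by $\Loc(\sX)$ the localizing subcategory generated by $\sX$,
and by $\sX^\perp$ the full subcategory of objects receiving no nonzero
morphisms from shifts of objects of~$\sX$.
 Every object $M$ fits into a distinguished triangle $M'\rarrow M
\rarrow M''\rarrow M'[1]$ with $M'\in\Loc(\sX)$ and $M''\in\sX^\perp$
\,\cite[Proposition~4.9.1 and Theorem~7.2.1]{Kr}.
 Hence $\Loc(\sX)$ is the left orthogonal to $\sX^\perp$.
 It also follows that, for any localizing subcategory
$\sL\supset\sX$, the natural functor
\begin{equation} \label{subquotient-eqn}
 \sL\cap\sX^\perp\rarrow\sL/\Loc(\sX)
\end{equation}
is an equivalence.

 A triangulated category is \emph{algebraic} if it is equivalent to
the stable category of a Frobenius exact category.
 This holds for $\sH^0(\bA)$ whenever $\bA$ has finite direct sums,
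shifts, and cones.
 Let $k$ be a commutative ring.
 We say that a triangulated category $\sT$ is \emph{presented over~$k$}
if $\sT\simeq\sD(\mathcal A)/\Loc(\sX)$ for a small $k$-linear
DG-category $\mathcal A$ and a set of objects~$\sX$.
 By Porta's theorem~\cite[Theorem~1.2]{Por}, an algebraic triangulated
category is well generated if and only if it is presented over~$\boZ$.

 Now let $\sA$ be a Grothendieck category and $\sS\subset\sA$
a localizing subcategory, that is, a Serre subcategory closed under
coproducts.
 Then $\sS$ is itself a Grothendieck category.
 An object $M$ is \emph{$\sS$-closed} if $\Hom(S,M)=0=\Ext^1(S,M)$ for
all $S\in\sS$.
 We use the following facts from~\cite[Chapitre~III]{Gab}.
 Every object $M$ has a morphism $M\rarrow\omega M$ to an $\sS$-closed
object with kernel and cokernel in~$\sS$, and these properties
determine the morphism up to a unique isomorphism.
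 The $\sS$-closed objects form a Grothendieck category equivalent to
$\sA/\sS$, and $\omega$ is an exact left adjoint to their inclusion
into~$\sA$.
 Conversely, an exact functor between abelian categories that has a fully
faithful right adjoint is the quotient functor by its kernel.

\section{Cell DG-Algebras}

 Throughout Sections~2--4, \,$k$ is a commutative ring of finite global
dimension~$g$, and undecorated tensor products are taken over~$k$.
 The main cases are $k=\boZ$ and $k$ a field.

\subsection{Graded modules over a free algebra}
 A \emph{cell DG-algebra} is a DG-algebra $R$ over $k$ such that $R^*$
is the free associative algebra on a well-ordered set of homogeneous
generators $(v_\alpha)$, and each $d(v_\alpha)$ belongs to
the subalgebra generated by the $v_\beta$ with $\beta<\alpha$.
 Every DG-algebra receives a quasi-isomorphism from a cell DG-algebra:
one adjoins generators to produce all cohomology classes, and then
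repeatedly adjoins generators to kill the superfluous ones.

 Let $V^*$ be the free graded $k$-module spanned by the generators.
 For every graded $R^*$-module $M^*$, there is a standard exact sequence
\begin{equation} \label{standard-resolution}
 0\rarrow R^*\ot V^*\ot M^*\rarrow R^*\ot M^*\rarrow M^*\rarrow0,
\end{equation}
in which the first map is $r\ot v\ot x\longmapsto rv\ot x-r\ot vx$.

\begin{lem} \label{pd-lemma}
 The category $R^*\smodl$ has homological dimension at most $g+1$.
 A graded $R^*$-module whose components are free over $k$ has projective
dimension at most one.
\end{lem}

\begin{proof}
 Since $R^*$ is free over $k$, the projective dimension of $R^*\ot N^*$
over $R^*$ does not exceed that of $N^*$ over~$k$.
 Apply this to the first two terms of~\eqref{standard-resolution}.
\end{proof}

 So Theorem~\ref{finite-dim-thm} applies to $R\bmodl$.

\subsection{The derived category of a cell DG-algebra}

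\begin{prop} \label{cell-prop}
 A DG-module over a cell DG-algebra $R$ is acyclic if and only if it is
absolutely acyclic.
 Thus $\sD^\abs(R\bmodl)=\sD(R)$.
\end{prop}

\begin{proof}
 Absolutely acyclic DG-modules are clearly acyclic.
 For the converse, by Theorem~\ref{finite-dim-thm}(b), it suffices to
treat an acyclic graded-projective DG-module~$P$.
 As an acyclic complex of projective modules over a ring of finite global
dimension, $P$ is contractible over~$k$.
 So it is a projective object in the category of complexes of
$k$-modules.
 It follows that the DG-module $R\ot P$ and its shifts are contractible,
and are projective objects of $\sZ^0(R\bmodl)$.

 Let $\Omega$ be the kernel of the action map $R\ot P\rarrow P$.
 For $r\in R$ and $x\in P$, put $\partial(r,x)=r\ot x-1\ot rx\in\Omega$.
 For homogeneous elements one has
$$
 \partial(rs,x)=r\,\partial(s,x)+\partial(r,sx), \qquad
 d\,\partial(r,x)=\partial(dr,x)+(-1)^{|r|}\partial(r,dx).
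$$
 Let $\Omega_\alpha$ be the graded submodule generated by the elements
$\partial(v_\beta,x)$ with $\beta<\alpha$.
 The first formula shows that $\partial(dv_\alpha,x)\in\Omega_\alpha$.
 The second formula and~\eqref{standard-resolution} then show that
$(\Omega_\alpha)$ is a continuous exhaustive filtration of $\Omega$ by
DG-submodules, with $\Omega_{\alpha+1}/\Omega_\alpha$ isomorphic to
a shift of $R\ot P$.

 The successive quotients being projective objects, $\Omega$ is their
direct sum.
 Hence both $\Omega$ and $R\ot P$ are contractible, and the exact
sequence $0\rarrow\Omega\rarrow R\ot P\rarrow P\rarrow0$ shows that $P$
is absolutely acyclic.
\end{proof}

\begin{lem} \label{Hom-comparison-lemma}
 Let $L$ and $M$ be DG-modules over a cell DG-algebra $R$ such that
$\Ext^n_{R^*}(L^*,M^*[i])=0$ for all $n\ge1$ and $i\in\boZ$.
 Then the natural map
$H^i\Hom^\bu_R(L,M)\rarrow\Hom_{\sD(R)}(L,M[i])$ is bijective for
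all~$i$.
\end{lem}

\begin{proof}
 Choose a finite graded-injective coresolution $0\rarrow M\rarrow E^0
\rarrow\dotsb\rarrow E^m\rarrow0$, and put $E=\Tot(E^\bu)$.
 By the assumption, this sequence remains exact after applying
$\Hom_R^\bu(L,{-})$.
 Hence $\Hom_R^\bu(L,M)\rarrow\Hom^\bu_R(L,E)$ is a quasi-isomorphism.
 The morphism $M\rarrow E$ is invertible in $\sD(R)$, and the complex
$\Hom_R^\bu(L,E)$ computes the morphisms from $L$ to the shifts of $E$
in $\sD(R)$, by Theorem~\ref{finite-dim-thm}(a) and
Proposition~\ref{cell-prop}.
\end{proof}

\subsection{Making DG-modules simple}
 We call a DG-module $X$ over a DG-algebra $R$ \emph{$k$-simple} if
the components of $X^*$ are free $k$-modules and every graded
$R^*$-submodule of $X^*$ has the form $\fa X^*$ for an ideal
$\fa\subset k$.
 Notice that $\fa X^*$ is preserved by the differential.
 Over a field, the condition says that $X^*$ is a simple graded module
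or zero.

\begin{prop} \label{simple-prop}
 Let $A$ be a DG-algebra over $k$, and let $(Y_i)_{i\in I}$ be a family
of objects of\/ $\sD(A)$.
 Then there exist a cell DG-algebra $R$, connected with $A$ by
quasi-isomorphisms of DG-algebras, and $k$-simple DG-modules $X_i$
over $R$, such that the resulting equivalence $\sD(R)\simeq\sD(A)$
takes $X_i$ to $Y_i$ for all $i\in I$.
\end{prop}

\begin{proof}
 Choose a quasi-isomorphism $R_0\rarrow A$ from a cell DG-algebra.
 Represent each $Y_i$ by a DG-module $X_i$ over $R_0$ whose underlying
graded module is free~\cite[Section~3.1]{Kel}.
 Choose a homogeneous $k$-basis $(x_a)_{a\in B_i}$ of $X_i^*$.

 For all $i\in I$ and $a$, $b\in B_i$, adjoin freely to $R_0$
a generator $t_{i,a,b}$ of degree $|x_a|-|x_b|$ and a generator
$u_{i,a,b}$, with $d(t_{i,a,b})=u_{i,a,b}$ and $d(u_{i,a,b})=0$.
 The resulting DG-algebra $R$ is a cell DG-algebra, as one sees by
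listing the old generators first, then the $u$'s, and then the $t$'s.
 Let $W$ be the contractible complex of $k$-modules spanned by the new
generators.
 As a complex,
$$
 R=\bigoplus\nolimits_{n\ge0}R_0\ot(W\ot R_0)^{\ot n},
$$
and the summands with $n\ge1$ are contractible.
 So $R_0\rarrow R$ is a quasi-isomorphism.

 Let $t_{i,a,b}$ act on $X_i$ by the matrix unit taking $x_b$ to $x_a$
and the other basis vectors to zero.
 Let it act by zero on $X_j$ for $j\ne i$.
 On each $X_j$, let $u_{i,a,b}$ act by the graded commutator of
the differential with the operator~$t_{i,a,b}$.
 This extends the DG-module structure of every $X_j$ from $R_0$ to~$R$.

 Finally, let $N^*\subset X_i^*$ be a graded $R^*$-submodule.
 If $c\in k$ occurs as a coordinate of an element of $N^*$, then
applying matrix units shows that $cx_a\in N^*$ for all $a\in B_i$.
 Hence $N^*=\fa X_i^*$, where $\fa$ is the ideal generated by all
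such~$c$.
\end{proof}

\section{Gabriel Localizations of DG-Modules} \label{gabriel-secn}

 In this section, $R$ is a cell DG-algebra and $(X_i)_{i\in I}$ is
a family of $k$-simple DG-modules over~$R$.
 We put $\bM=R\bmodl$, and $\sX_J=\{X_j\mid j\in J\}$ for a subset
$J\subset I$.
 All filtrations are increasing, indexed by ordinals, continuous, and
exhaustive.

\subsection{Graded modules}
 Let $\sS_J\subset R^*\smodl$ be the full subcategory of graded modules
admitting a filtration whose successive quotients are shifts of modules
$X_j^*/\fa X_j^*$, with $j\in J$ and $\fa$ an ideal in~$k$.

\begin{lem}
 The subcategory $\sS_J\subset R^*\smodl$ is localizing.
\end{lem}

\begin{proof}
 Closedness under extensions and direct sums is clear.
 A filtration on a module induces filtrations on its submodules and
quotient modules.
 So it suffices to show that all submodules and quotients of
$X_j^*/\fa X_j^*$ belong to~$\sS_J$.
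 The quotients have the same form, by $k$-simplicity.
 A submodule has the form $\fb X_j^*/\fa X_j^*$.
 It is the sum of the images of the maps $X_j^*\rarrow X_j^*/\fa X_j^*$
of multiplication by the elements of~$\fb$.
 Well-ordering these elements, we obtain a filtration whose successive
quotients are quotients of~$X_j^*$.
\end{proof}

 Denote by $\Gamma_JM^*$ the largest submodule of $M^*$ belonging
to~$\sS_J$.
 Let $\sC_J\subset R^*\smodl$ be the full subcategory of graded modules
$M^*$ such that
$$
 \Ext^n_{R^*}(X_j^*,M^*[i])=0 \qquad
 \text{for all $j\in J$, \,$i\in\boZ$, and $n\ge0$.}
$$
 By Lemma~\ref{pd-lemma}, this is automatic for $n\ge2$.

\begin{lem} \label{perpendicular-lemma}
\textup{(a)} One has $\Ext^n_{R^*}(S^*,M^*)=0$ for all $S^*\in\sS_J$,
\,$M^*\in\sC_J$, and $n\ge0$.
 The objects of\/ $\sC_J$ are precisely the $\sS_J$-closed modules. \par
\textup{(b)} The subcategory $\sC_J$ is closed under kernels,
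cokernels, extensions, and products in $R^*\smodl$. \par
\textup{(c)} If $E^*$ is an injective graded module, then
$E^*/\Gamma_JE^*\in\sC_J$, and $\Ext^n_{R^*}(S^*,\Gamma_JE^*)=0$ for
all $S^*\in\sS_J$ and $n\ge1$.
\end{lem}

\begin{proof}
 Part~(a): tensoring a finite projective resolution of $k/\fa$ with
$X_j^*$, we obtain a finite resolution of $X_j^*/\fa X_j^*$ by direct
summands of direct sums of copies of~$X_j^*$.
 This proves the vanishing when $S^*$ is a shift of $X_j^*/\fa X_j^*$.
 The general case follows by transfinite induction for $n=0$, and
by the Eklof lemma~\cite[Lemma~1]{ET}, applied to the cosyzygies
of $M^*$, for $n\ge1$.
 Conversely, an $\sS_J$-closed module belongs to $\sC_J$, because
$\sS_J$ contains all shifts of the modules~$X_j^*$.

 Part~(b) is an instance of~\cite[Proposition~1.1]{GL}.
 Extensions and products are obvious.
 Let $L^*$ be the image of a morphism $M^*\rarrow N^*$ in $\sC_J$.
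 Then $\Hom(X_j^*,L^*[i])$ embeds into $\Hom(X_j^*,N^*[i])=0$.
 Since $X_j^*$ has projective dimension at most one,
$\Ext^1(X_j^*,L^*[i])$ is a quotient of $\Ext^1(X_j^*,M^*[i])=0$.
 So $L^*\in\sC_J$.
 The long exact sequences of $\Ext$ now show that the kernel and
the cokernel belong to~$\sC_J$.

 Part~(c): the module $E^*/\Gamma_JE^*$ has no nonzero submodules
in $\sS_J$, so it receives no nonzero maps from shifts of~$X_j^*$.
 Moreover,
$$
 \Ext^1(X_j^*,(E^*/\Gamma_JE^*)[i])\simeq
 \Ext^2(X_j^*,(\Gamma_JE^*)[i])=0.
$$
 This proves the first assertion.
 For $n\ge1$, the group $\Ext^n(S^*,\Gamma_JE^*)$ is a quotient of
$\Ext^{n-1}(S^*,E^*/\Gamma_JE^*)$, which vanishes by~(a).
\end{proof}

 Thus $\sC_J$ is the Gabriel quotient of $R^*\smodl$ by $\sS_J$, and its
inclusion into $R^*\smodl$ is exact.
 We denote by $\omega_J\:R^*\smodl\rarrow\sC_J$ the exact left adjoint
to the inclusion.

 It is convenient to add one more index~$\infty$, considered to contain
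every subset of~$I$.
 We put $\sS_\infty=R^*\smodl$, \,$\sC_\infty=0$, \,$\Gamma_\infty=\id$,
and $\Loc(\sX_\infty)=\sD(R)$.
 Lemma~\ref{perpendicular-lemma} holds trivially for this index.
 Below, $J$ is always a subset of $I$, while $K\supset J$ is either
a subset of $I$ or the index~$\infty$.
 Put
$$
 \sC_{K,J}=\sS_K\cap\sC_J.
$$
 This subcategory is closed under shifts, kernels, cokernels, and
extensions in $R^*\smodl$.
 In particular, it is abelian.
 One has $\sC_{\infty,J}=\sC_J$ and $\sC_{K,\varnothing}=\sS_K$.

\begin{lem} \label{injectives-lemma}
\textup{(a)} The category $\sC_{K,J}$ has enough injective objects.
 Any injective object $N^*$ in it satisfies $\Ext^n_{R^*}(S^*,N^*)=0$ for
all $S^*\in\sS_K$ and $n\ge1$. \par
\textup{(b)} The homological dimension of\/ $\sC_{K,J}$ is at most $g+1$.
\par
\textup{(c)} The category $\sC_J$ has enough projective objects, and its
injective objects are injective graded $R^*$-modules.
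\end{lem}

\begin{proof}
 Let $M^*\in\sC_{K,J}$, and let $E^*$ be the injective envelope of $M^*$
in $R^*\smodl$.
 Since $\Gamma_JM^*=0$, we have $\Gamma_JE^*=0$, and so $E^*\in\sC_J$.
 By Lemma~\ref{perpendicular-lemma}(c), the quotient $E^*/\Gamma_KE^*$
belongs to $\sC_K\subset\sC_J$.
 Hence $\Gamma_KE^*\in\sC_{K,J}$.
 This module contains $M^*$ and has the Ext vanishing stated in~(a).
 Therefore it is injective in $\sC_{K,J}$, and every injective object of
$\sC_{K,J}$ is a direct summand of a module of this form.
 This proves~(a).

 By~(a), injective coresolutions in $\sC_{K,J}$ compute
$\Ext_{R^*}(S^*,{-})$ for $S^*\in\sC_{K,J}$.
 So the Ext groups in $\sC_{K,J}$ agree with those in $R^*\smodl$,
and~(b) follows from Lemma~\ref{pd-lemma}.

 The last assertion of~(c) is the case $K=\infty$ of~(a).
 The functor $\omega_J$ has an exact right adjoint, so it takes
projective objects to projective objects.
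 An epimorphism $P^*\rarrow M^*$ from a free module onto
$M^*\in\sC_J$ factorizes through $\omega_JP^*$.
 Hence $\sC_J$ has enough projectives.
\end{proof}

\subsection{DG-modules}
 Denote by $\bS_J$, \,$\bC_J$, and $\bC_{K,J}$ the full DG-subcategories
of $\bM$ formed by the DG-modules whose underlying graded modules belong
to $\sS_J$, \,$\sC_J$, and $\sC_{K,J}$, respectively.
 They are closed under finite direct sums, shifts, and cones.
 The subcategory $\sZ^0(\bS_J)$ is localizing in $\sZ^0(\bM)$.

 The differential of a DG-module is not $R^*$-linear, so an argument is
needed to apply $\Gamma_J$ and $\omega_J$ to DG-modules.

\begin{lem} \label{DG-lifting-lemma}
 Let $M$ be a DG-module over~$R$. \par
\textup{(a)} The submodule $\Gamma_JM^*$ is preserved by
the differential, so it defines a DG-submodule $\Gamma_JM\subset M$. \par
\textup{(b)} There is a closed morphism $M\rarrow\omega_JM$ whose
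underlying morphism of graded modules is $M^*\rarrow\omega_JM^*$.
 This defines an exact DG-functor $\omega_J\:\bM\rarrow\bC_J$, left
adjoint to the inclusion. \par
\textup{(c)} The $\sZ^0(\bS_J)$-closed objects of\/ $\sZ^0(\bM)$ are
precisely the objects of\/ $\bC_J$.
\end{lem}

\begin{proof}
 By~\eqref{G-sequence}, the functor $G^+$ takes $\sS_J$ into~$\bS_J$.
 So the image of the morphism $G^+(\Gamma_JM^*)\rarrow M$, adjoint to
the inclusion, is a DG-submodule belonging to $\bS_J$.
 It contains $\Gamma_JM^*$, hence coincides with it.
 This proves~(a).

 Let $M\rarrow N$ be the localization of $M$ in $\sZ^0(\bM)$ with
respect to $\sZ^0(\bS_J)$.
 As $G^+$ and the forgetful functor are exact adjoint functors, for
$S^*\in\sS_J$ and $n=0$,~$1$ we have
$$
 \Ext^n_{R^*}(S^*,N^*)\simeq\Ext^n_{\sZ^0(\bM)}(G^+(S^*),N)=0.
$$
 So $N^*$ is $\sS_J$-closed.
 The kernel and the cokernel of $M^*\rarrow N^*$ belong to $\sS_J$,
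hence $N^*=\omega_JM^*$.
 Put $\omega_JM=N$.
 The morphism $M\rarrow N$ is invertible if and only if $M^*\in\sC_J$,
which proves~(c).

 For any $L\in\bC_J$, the morphism of complexes
$\Hom_R^\bu(\omega_JM,L)\rarrow\Hom_R^\bu(M,L)$ is bijective in every
degree, by the adjunction for graded modules.
 This makes $\omega_J$ a DG-functor left adjoint to the inclusion.
 Its exactness is checked on the underlying graded modules.
\end{proof}

\begin{prop} \label{abelian-prop}
\textup{(a)} The DG-category $\bC_{K,J}$ is a Grothendieck abelian
DG-category, exactly embedded into~$\bM$.
 Its category of underlying graded objects is $\sC_{K,J}$, so its
homological dimension is at most $g+1$. \par
\textup{(b)} The DG-category $\bC_J$ has products and enough
projectives. \par
\textup{(c)} For $K\subset I$, the subcategory $\sZ^0(\bC_{K,J})$ is
localizing in $\sZ^0(\bC_J)$, and $\omega_K$ identifies the Gabriel
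quotient with $\sZ^0(\bC_K)$. \par
\textup{(d)} Given a second pair $J'\subset K'$ with $J\subset J'$ and
$K\subset K'$, the DG-functor $\omega_{J'}$ restricts to an exact
colimit-preserving DG-functor $\bC_{K,J}\rarrow\bC_{K',J'}$.
\end{prop}

\begin{proof}
 The subcategories $\sZ^0(\bC_{K,J})$ are closed under kernels and
cokernels in $\sZ^0(\bM)$, so they are abelian and exactly embedded.
 The category $\sZ^0(\bC_J)$ is Grothendieck by
Lemma~\ref{DG-lifting-lemma}(c).
 For $K\subset I$, the functor $\omega_K\:\sZ^0(\bC_J)\rarrow
\sZ^0(\bC_K)$ is exact, its right adjoint is the inclusion, and its
kernel is $\sZ^0(\bC_{K,J})$.
 This proves~(c), and shows that $\sZ^0(\bC_{K,J})$ is Grothendieck.

 By the definition of the $\bec$-construction,
$\sZ^0(\bC_{K,J}^\bec)$ is the full subcategory of graded modules $N^*$
for which $G^+(N^*)\in\bC_{K,J}$.
 By~\eqref{G-sequence}, it contains $\sC_{K,J}$.
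 Conversely, \eqref{G-sequence} exhibits $N^*[-1]$ as the image of
a morphism $G^+(N^*)^*\rarrow G^+(N^*)^*[-1]$, and $\sC_{K,J}$ is closed
under images and shifts.
 So $\sZ^0(\bC_{K,J}^\bec)=\sC_{K,J}$.
 Parts~(a) and~(b) now follow from Lemmas~\ref{injectives-lemma}
and~\ref{perpendicular-lemma}(b).

 In part~(d), the kernel and the cokernel of $M\rarrow\omega_{J'}M$
belong to $\bS_{J'}\subset\bS_{K'}$.
 So $M\in\bS_K$ implies $\omega_{J'}M\in\bS_{K'}$.
 The functor $\omega_{J'}\:\sZ^0(\bC_J)\rarrow\sZ^0(\bC_{J'})$ preserves
colimits, being a left adjoint, and the two subcategories in question
are closed under colimits by~(c).
\end{proof}

\subsection{The subquotient theorem}
 The next lemma is the reason for introducing $k$-simple DG-modules.

\begin{lem} \label{torsion-lemma}
\textup{(a)} Every DG-module from $\bS_J$ belongs to
$\Loc(\sX_J)\subset\sD(R)$. \par
\textup{(b)} Every DG-module from $\bC_J$ belongs to
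$\sX_J^\perp\subset\sD(R)$.
\end{lem}

\begin{proof}
 Part~(b) is immediate from Lemma~\ref{Hom-comparison-lemma}, since
the complex $\Hom_R^\bu(X_j,M)$ is zero for $M\in\bC_J$.

 To prove~(a), let $S\in\bS_J$ be nonzero.
 There is a nonzero morphism of graded modules $X_j[n]^*\rarrow S^*$ for
some $j\in J$ and $n\in\boZ$.
 By adjunction, there is a nonzero closed morphism
$\Xi(X_j[n])\simeq G^+(X_j[n]^*)\rarrow S$.
 In view of~\eqref{Xi-sequence}, either its restriction to $X_j[n-1]$ is
nonzero, or it factorizes through $X_j[n]$.
 In both cases, $S$ receives a nonzero closed morphism from a shift
of~$X_j$.
 By $k$-simplicity, the image is a shift of $X_j/\fa X_j$ for some
ideal~$\fa$.
 Passing to the quotient of $S$ and continuing by transfinite induction,
we obtain a filtration $(S_\alpha)$ of $S$ by DG-submodules whose
successive quotients are shifts of DG-modules $X_j/\fa X_j$.

 Each $X_j/\fa X_j$ belongs to $\Loc(\sX_J)$.
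 Indeed, a finite projective resolution of $k/\fa$, tensored with $X_j$,
resolves it by direct summands of direct sums of copies of~$X_j$.

 It remains to show that $S$ is left orthogonal to $\sX_J^\perp$.
 Represent an object of $\sX_J^\perp$ by a graded-injective
DG-module~$E$.
 Then all the complexes $\Hom_R^\bu(S_{\alpha+1}/S_\alpha,E)$ are
acyclic.
 Given a closed morphism $f\:S\rarrow E$, we construct compatible
homotopies $h_\alpha$ with $d(h_\alpha)=f|_{S_\alpha}$.
 At limit ordinals, take the union.
 Given $h_\alpha$, extend it to a morphism of graded modules $h$ on
$S_{\alpha+1}$, using injectivity of~$E^*$.
 Then $f|_{S_{\alpha+1}}-d(h)$ is a closed morphism from
$S_{\alpha+1}/S_\alpha$, so it equals $d(h')$ for some $h'$ vanishing
on~$S_\alpha$.
 Put $h_{\alpha+1}=h+h'$.
 Thus $f$ is homotopic to zero, and $\Hom_{\sD(R)}(S,E)=0$ by
Lemma~\ref{Hom-comparison-lemma}.
\end{proof}

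 In particular, for every DG-module $M$, the cone of
$M\rarrow\omega_JM$ belongs to $\Loc(\sX_J)$, since the kernel and
the cokernel of this morphism do.
 So the exact functor $\omega_J$ computes the Bousfield localization of
$\sD(R)$ with respect to~$\sX_J$.

\begin{thm} \label{subquotient-thm}
 For all $J\subset K$, the inclusion $\bC_{K,J}\rarrow\bM$ induces
a fully faithful functor $\sD^\abs(\bC_{K,J})\rarrow\sD(R)$ with
the essential image $\Loc(\sX_K)\cap\sX_J^\perp$.
 Hence there is a triangulated equivalence
$$
 \sD^\abs(\bC_{K,J})\simeq\Loc(\sX_K)/\Loc(\sX_J).
$$
 Under these equivalences, the DG-functors
$\omega_{J'}\:\bC_{K,J}\rarrow\bC_{K',J'}$ of
Proposition~\ref{abelian-prop}\textup{(d)} induce the natural functors
$$
 \Loc(\sX_K)/\Loc(\sX_J)\rarrow\Loc(\sX_{K'})/\Loc(\sX_{J'}).
$$
\end{thm}

\begin{proof}
 By Theorem~\ref{finite-dim-thm}(a), the category $\sD^\abs(\bC_{K,J})$
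is equivalent to the homotopy category of graded-injective objects
of~$\bC_{K,J}$.
 Any two such objects satisfy the assumption of
Lemma~\ref{Hom-comparison-lemma}, by Lemma~\ref{injectives-lemma}(a).
 So the functor is fully faithful.
 Its image is contained in $\Loc(\sX_K)\cap\sX_J^\perp$ by
Lemma~\ref{torsion-lemma}.

 Conversely, let $M\in\Loc(\sX_K)\cap\sX_J^\perp$.
 The cone of $M\rarrow\omega_JM$ lies in $\Loc(\sX_J)\cap\sX_J^\perp=0$,
so we may assume that $M\in\bC_J$.
 This finishes the proof for $K=\infty$.
 Otherwise, by Theorem~\ref{finite-dim-thm}(a) for $\bC_J$, we may
replace $M$ by a graded-injective object $E$ of~$\bC_J$.
 The graded module $E^*$ is injective by
Lemma~\ref{injectives-lemma}(c).
 Consider the exact sequence of DG-modules
$$
 0\rarrow\Gamma_KE\rarrow E\rarrow E/\Gamma_KE\rarrow0.
$$
 By Lemma~\ref{perpendicular-lemma}(b,c), we have
$E/\Gamma_KE\in\bC_K$ and $\Gamma_KE\in\bC_{K,J}$.
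 The first two terms of the sequence belong to $\Loc(\sX_K)$, and
the third one belongs to $\sX_K^\perp$.
 So the third term vanishes in $\sD(R)$, and $M\simeq\Gamma_KE$ belongs
to the essential image.

 The displayed equivalence follows from~\eqref{subquotient-eqn}.
 The last assertion holds because the natural morphism
$M\rarrow\omega_{J'}M$ becomes invertible modulo $\Loc(\sX_{J'})$.
\end{proof}

\section{Realization Theorem}

\subsection{Presentations by DG-algebras}

\begin{lem} \label{one-object-lemma}
 Any triangulated category presented over $k$ is equivalent to
$\sD(A)/\Loc(\sY)$ for a DG-algebra $A$ over $k$ and a set of
objects\/ $\sY\subset\sD(A)$.
\end{lem}

\begin{proof}
 Let $\mathcal A$ be a small $k$-linear DG-category.
 Let $A_+$ be the direct sum of all the complexes of morphisms in
$\mathcal A$, a nonunital DG-algebra with the orthogonal idempotents
$e_a=\id_a$.
 Adjoin a unit, putting $A=k\oplus A_+$.
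 The left DG-modules over $\mathcal A$ are the DG-modules $M$ over $A$
with $M=A_+M$.
 Their inclusion has the right adjoint
$F(M)=A_+M=\bigoplus_ae_aM$.
 Both functors preserve quasi-isomorphisms and direct sums, and
the adjunction unit is invertible.
 So $F\:\sD(A)\rarrow\sD(\mathcal A)$ is a Verdier quotient functor.

 The DG-module $k=A/A_+$ is annihilated by~$F$.
 Conversely, if $A_+M$ is acyclic, then $M$ is quasi-isomorphic to
$M/A_+M$.
 The latter is a complex of modules over $A/A_+$, so it belongs to
$\Loc(k)$.
 Thus $\sD(\mathcal A)\simeq\sD(A)/\Loc(k)$, and
$\sD(\mathcal A)/\Loc(\sX)\simeq\sD(A)/\Loc(\sX\cup\{k\})$ for any set
of objects~$\sX$.
\end{proof}

\subsection{Realization of categories and localizations}
 The following theorem is the main result of the paper.

\begin{thm} \label{realization-thm}
 Let $k$ be a commutative ring of finite global dimension $g$, and let\/
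$\sT$ be a triangulated category presented over~$k$. \par
\textup{(a)} There exists a $k$-linear Grothendieck abelian DG-category
$\bC$, with enough projectives and of homological dimension at most
$g+1$, such that
$$
 \sT\simeq\sD^\abs(\bC)=\sD^\co(\bC)=\sD^\ctr(\bC)\simeq
 \sH^0(\bC_\binj)\simeq\sH^0(\bC_\bproj).
$$
 In particular, $\bC$ is hereditary when $k$ is a field. \par
\textup{(b)} Let $(\sL_\lambda)$ be a set-indexed family of localizing
subcategories in $\sT$, each generated by a set of objects.
 Then $\bC$ can be chosen so that, for every $\lambda$, there is a sequence
of exact DG-functors
$$
 \bC'_\lambda\rarrow\bC\rarrow\bC''_\lambda
$$
between Grothendieck abelian DG-categories of homological dimension
at most $g+1$, with the following properties.
 The first functor is the inclusion of a full DG-subcategory.
 On the categories $\sZ^0$, the sequence is the inclusion of a localizing
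subcategory followed by the Gabriel quotient functor.
 On the absolute derived categories, it is equivalent to
$\sL_\lambda\rarrow\sT\rarrow\sT/\sL_\lambda$.
\end{thm}

\begin{proof}
 By Lemma~\ref{one-object-lemma}, we have $\sT\simeq\sD(A)/\Loc(\sY)$.
 Choose a family $(Y_i)_{i\in I}$ of objects of $\sD(A)$ and subsets
$J\subset K_\lambda\subset I$ such that $\sY=\{Y_j\mid j\in J\}$ and
the images of the objects $Y_i$, \,$i\in K_\lambda$, generate
$\sL_\lambda$.
 Apply Proposition~\ref{simple-prop} to this family.
 In the notation of Section~\ref{gabriel-secn}, we then have
$$
 \sT\simeq\sD(R)/\Loc(\sX_J), \qquad
 \sL_\lambda\simeq\Loc(\sX_{K_\lambda})/\Loc(\sX_J), \qquad
 \sT/\sL_\lambda\simeq\sD(R)/\Loc(\sX_{K_\lambda}).
$$
 Put $\bC=\bC_J$, \,$\bC'_\lambda=\bC_{K_\lambda,J}$, and
$\bC''_\lambda=\bC_{K_\lambda}$.
 The assertions about the abelian DG-categories are provided by
Proposition~\ref{abelian-prop}, and the ones about the absolute derived
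categories by Theorem~\ref{subquotient-thm}.
 The remaining equivalences in~(a) hold by Theorem~\ref{finite-dim-thm}.
\end{proof}

\begin{rem}
 The theorem respects enhancements.
 By Lemma~\ref{injectives-lemma}(c), $\bC_\binj$ is a full
DG-subcategory of $(R\bmodl)_\binj$.
 By Theorem~\ref{subquotient-thm}, it is quasi-equivalent to the full
DG-subcategory of those graded-injective DG-modules that belong to
$\sX_J^\perp$.
 The latter is the standard enhancement of $\sD(R)/\Loc(\sX_J)$.
\end{rem}

\begin{cor} \label{characterization-cor}
 For a triangulated category\/ $\sT$, the following conditions are
equivalent:
\begin{enumerate}
\item $\sT$ is algebraic and well generated;
\item $\sT$ is equivalent to the absolute derived category of
a Grothendieck abelian DG-category with enough projectives and of
homological dimension at most two;
\item $\sT$ is equivalent to the absolute derived category of
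a Grothendieck abelian DG-category of finite homological dimension;
\item $\sT$ is equivalent to the Becker coderived category of
a Grothendieck abelian DG-category;
\item $\sT$ is equivalent to the Becker contraderived category of
a locally presentable abelian DG-category with enough projectives.
\end{enumerate}
\end{cor}

\begin{proof}
 Condition~(1) implies (2) and~(5) by Porta's theorem and
Theorem~\ref{realization-thm}(a) for $k=\boZ$, since Grothendieck
categories are locally presentable.
 The implication (2)$\,\Rightarrow\,$(3) is trivial, and
(3)$\,\Rightarrow\,$(4) follows from Theorems~\ref{finite-dim-thm}(a)
and~\ref{becker-thm}.
 Each of (4) and~(5) implies~(1) by Theorem~\ref{becker-thm}.
\end{proof}

\subsection{Realization of functors}
 Let $A$ and $A'$ be DG-algebras over $k$, with sets of objects
$\sY\subset\sD(A)$ and $\sY'\subset\sD(A')$.
 Put $\sT=\sD(A)/\Loc(\sY)$ and $\sT'=\sD(A')/\Loc(\sY')$.
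 Let $N$ be an $A'$-$A$ DG-bimodule such that the functor $N\ot_A{-}$
preserves acyclicity and takes $\sY$ into $\Loc(\sY')$.
 It induces a triangulated functor $F_N\:\sT\rarrow\sT'$.
 These are the functors that occur in derived Morita
theory~\cite{Toen}.

\begin{thm} \label{functors-thm}
 There exist Grothendieck abelian DG-categories $\bC$ and $\bC'$ of
homological dimension at most $g+1$, equivalences
$\sD^\abs(\bC)\simeq\sT$ and $\sD^\abs(\bC')\simeq\sT'$, and an exact
colimit-preserving DG-functor $\bC\rarrow\bC'$ inducing a functor
isomorphic to~$F_N$.
\end{thm}

\begin{proof}
 Consider the triangular matrix DG-algebra
$\Lambda=\left(\begin{smallmatrix} A' & N \\ 0 & A
\end{smallmatrix}\right)$.
 A DG-module over $\Lambda$ is a triple $(M',M,\phi)$, where
$\phi\:N\ot_AM\rarrow M'$ is a closed morphism.
 Define three functors by the rules
$$
 \iota(M)=(0,M[-1],0), \qquad \iota'(M')=(M',0,0), \qquad
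 q(M',M,\phi)=\cone(\phi).
$$
 They preserve quasi-isomorphisms and direct sums, so they induce
coproduct-preserving functors between the derived categories.
 One has $q\iota\simeq N\ot_A{-}$ and $q\iota'\simeq\id$.

 The functor $\iota$ is right adjoint to $(M',M,\phi)\longmapsto M[1]$,
with invertible counit.
 The functor $\iota'$ is left adjoint to $(M',M,\phi)\longmapsto M'$,
with invertible unit.
 All these functors preserve quasi-isomorphisms, so $\iota$ and $\iota'$
are fully faithful on the derived categories.

 Put $P=(N,A,\id)$.
 This is a direct summand of $\Lambda$, and $P^\perp$ consists of
the triples with acyclic $M$.
 So $P^\perp$ is the essential image of~$\iota'$.
 Since $q(P)$ is contractible and $q\iota'\simeq\id$, it follows
from~\eqref{subquotient-eqn} that $q$ induces an equivalence
$\sD(\Lambda)/\Loc(P)\simeq\sD(A')$.

 Apply Proposition~\ref{simple-prop} to $\Lambda$ and the family
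consisting of the objects of $\iota(\sY)$, the objects of
$\iota'(\sY')$, and the two objects $\iota(A)$ and~$P$.
 Let $J$, \,$K$, and $J'$ be the subsets of indices corresponding to
$$
 \iota(\sY), \qquad \iota(\sY)\cup\{\iota(A)\}, \qquad
 \iota(\sY)\cup\iota'(\sY')\cup\{P\},
$$
respectively.
 Then $\iota$ identifies $\sT$ with $\Loc(\sX_K)/\Loc(\sX_J)$.
 Since $q\iota(\sY)\subset\Loc(\sY')$, the functor $q$ identifies
$\sD(R)/\Loc(\sX_{J'})$ with~$\sT'$.
 The natural functor between these two subquotients is induced by
$q\iota$, so it is~$F_N$.
 It remains to take $\omega_{J'}\:\bC_{K,J}\rarrow\bC_{\infty,J'}$ and
apply Proposition~\ref{abelian-prop}(d) and
Theorem~\ref{subquotient-thm}.
\end{proof}

\subsection{Gorenstein Grothendieck categories}
 Let $\sA$ be an abelian category with enough projective and enough
injective objects.
 We say that $\sA$ is \emph{Gorenstein of dimension at most~$n$} if its
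projective objects have injective dimension at most~$n$ and its
injective objects have projective dimension at most~$n$.
 An object is \emph{Gorenstein projective} if it is an object of cocycles
in an exact complex of projectives that stays exact after applying
$\Hom({-},Q)$ for every projective~$Q$.
 Such objects form a Frobenius exact category; its stable category is
the analogue of Buchweitz's stable category of maximal Cohen--Macaulay
modules~\cite{Buch}.

 We use the following observation, both here and in the next section.

\begin{lem} \label{contractible-lemma}
 Let $Q$ be a contractible object of a DG-category~$\bA$.
 Then the functor $\Hom_{\sZ^0(\bA)}({-},Q)$ is exact on those short
sequences in $\sZ^0(\bA)$ that are split exact in~$\bA^0$.
\end{lem}

\begin{proof}
 The functor $\Hom^\bu_\bA({-},Q)$ takes such a sequence to a short
exact sequence of acyclic complexes.
 The induced sequence of groups of cocycles is exact.
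\end{proof}

\begin{cor} \label{gorenstein-cor}
 Every triangulated category presented over $k$ is equivalent to
the stable category of Gorenstein projective objects of a Grothendieck
category that has enough projectives and is Gorenstein of dimension at
most $g+1$.
\end{cor}

\begin{proof}
 Take $\bC$ as in Theorem~\ref{realization-thm}(a), and put
$\sA=\sZ^0(\bC)$.
 The exact functors $\Phi$ and $\Psi^+$ have exact adjoints on both
sides, so they preserve projective and injective objects.
 Hence every object $\Xi(X)=\Psi^+\Phi(X)$ has projective and injective
dimensions at most $g+1$ in~$\sA$.
 By~\eqref{Xi-sequence}, every projective or injective object of $\sA$
is a direct summand of an object of this form.
 So $\sA$ is Gorenstein of dimension at most $g+1$, and its projective
objects are contractible.

 If $P$ is Gorenstein projective, then $\Phi(P)$ is a $(g+1)$-th syzygy
in $\sZ^0(\bC^\bec)$, so $P$ is graded-projective.
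 Conversely, if $P$ is graded-projective, then the objects $\Xi(P[n])$
are projective.
 Splicing the sequences~\eqref{Xi-sequence} for all the shifts of $P$,
and using Lemma~\ref{contractible-lemma}, we see that $P$ is Gorenstein
projective.

 Short exact sequences of graded-projective objects split in~$\bC^0$.
 A closed morphism $P\rarrow P'$ between such objects is homotopic to
zero if and only if it factorizes through $\Xi(P')\rarrow P'$, and
this holds if and only if it factorizes through a projective object.
 So the stable category in question is $\sH^0(\bC_\bproj)$ with its
standard triangulated structure.
\end{proof}

\section{Homological Dimension Zero}

\subsection{Splitting theorem}
 We show that, over a field, hereditary DG-categories cannot be replaced
in Theorem~\ref{realization-thm} by semisimple ones.

\begin{thm} \label{dimension-zero-thm}
 Let $\bA$ be a Grothendieck abelian DG-category of homological
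dimension zero.
 Then for every morphism $u$ in $\sD^\abs(\bA)$ there exists
a morphism $v$ such that $uvu=u$.
\end{thm}

\begin{proof}
 Every short exact sequence in $\sZ^0(\bA)$ splits in $\bA^0$, because
$\Phi$ is exact and its extension to $\bA^0$ is fully faithful.
 All objects are graded-injective, so $\sD^\abs(\bA)=\sH^0(\bA)$.
 By Lemma~\ref{contractible-lemma}, contractible objects are injective
in $\sZ^0(\bA)$.

 Call an object \emph{minimal} if it has no nonzero contractible
subobjects.
 Given any object, choose a maximal family of nonzero contractible
subobjects whose sum is direct.
 Such a family exists by Zorn's lemma and exactness of directed colimits.
 Its sum is contractible, hence a direct summand, and a complement is
minimal.
 So every object is homotopy equivalent to a minimal one.

 We claim that every subobject $Y$ of a minimal object $X$ is a direct
summand in $\sZ^0(\bA)$.
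 Since the inclusion splits in $\bA^0$, we have $X=\cone(f)$ for
a closed morphism $f\:W\rarrow Y$ \,\cite[Section~1.3]{Pedg}.
 Thus there are a closed morphism $\iota\:Y\rarrow X$ and a morphism
$\iota'\:W\rarrow X$ of degree~$-1$ with $d(\iota')=\iota f$, which
identify $X$ with $Y\oplus W[1]$ in~$\bA^0$.
 Factorize $f=me$ into an epimorphism $e\:W\rarrow U$ and
a monomorphism $m\:U\rarrow Y$.
 Choose $s\in\Hom^0_\bA(U,W)$ with $es=\id_U$, and put $t=\iota's$.
 Then
$$
 d(t)=\iota m-\iota'd(s).
$$
 The pair $(d(t),t)$ defines a closed morphism
$h\:\cone(\id_U)\rarrow X$.
 As a morphism $U\oplus U[1]\rarrow Y\oplus W[1]$ in $\bA^0$, it is given
by a triangular matrix with the diagonal entries $m$ and $s$, up to
shift and sign.
 Both are split monomorphisms in~$\bA^0$.
 So $h$ is a monomorphism, and the minimality of $X$ forces $U=0$.
 Hence $f=0$, which proves the claim.

 Now represent $u$ by a closed morphism $X\rarrow X'$ between minimal
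objects.
 Its kernel is a direct summand of $X$, and its image is a direct summand
of~$X'$.
 So a morphism $v$ with $uvu=u$ exists already in $\sZ^0(\bA)$.
\end{proof}

\subsection{Examples}

\begin{ex}
 Let $k$ be a field.
 The endomorphism $x$ of the object $k[x]\in\sD(k[x])$ does not satisfy
$xvx=x$ for any $v\in k[x]$.
 So $\sD(k[x])$ is not the absolute derived category of any Grothendieck
abelian DG-category of homological dimension zero.
 The bound in Theorem~\ref{realization-thm} is therefore optimal
when $g=0$.
\end{ex}

\begin{ex}
 The change of the DG-algebra in Proposition~\ref{simple-prop} is
necessary even when one starts with a cell DG-algebra.
 Let $k$ be a field, $A=k[x]$, and $Y=k(x)$.
 Then $\Loc(Y)\simeq\sD(k(x))$ is a proper subcategory of $\sD(A)$.
 But any Serre subcategory containing $Y$ contains $A$, so the Gabriel
quotient by the localizing subcategory generated by $Y$ is zero.
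 The perpendicular category to $Y$ in the category of $A$-modules is
abelian, but it is not a Grothendieck category.
 Indeed, the chain of monomorphisms
$k[[x]]\rarrow k[[x]]\rarrow\dotsb$ given by multiplication by~$x$ has
zero colimit in it.
 After free generators have been adjoined to make $Y$ simple,
the Gabriel quotient and the perpendicular category coincide, and both
produce $\sD(A)/\Loc(Y)$.
\end{ex}

\begin{ex}
 The derived category of sheaves of abelian groups on a connected
noncompact manifold of positive dimension is algebraic and well
generated, and has no nonzero compact objects~\cite{Neem2}.
 By Theorem~\ref{realization-thm}, it is the homotopy category of
graded-projective objects of a Grothendieck abelian DG-category with
enough projectives and of homological dimension at most two.
 Such a DG-category cannot be locally coherent,
by~\cite[Theorem~0.2]{PS}.
 So the compact generation theorems of~\cite[Section~9]{Pedg} do not
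extend to Grothendieck DG-categories, even in the presence of enough
projectives and finite homological dimension.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Bec}
 H.~Becker.
 Models for singularity categories.
 \emph{Adv. Math.} \textbf{254}, p.~187--232, 2014.

\bibitem{Buch}
 R.-O.~Buchweitz.
 Maximal Cohen--Macaulay modules and Tate cohomology.
 Math. Surveys and Monographs, 262, Amer. Math. Soc., 2021.

\bibitem{CX}
 H.~Chen, C.~Xi.
 Derived decompositions of abelian categories~I.
 arXiv:1804.10759.

\bibitem{ET}
 P.~C.~Eklof, J.~Trlifaj.
 How to make Ext vanish.
 \emph{Bull. London Math. Soc.} \textbf{33}, p.~41--51, 2001.

\bibitem{Gab}
 P.~Gabriel.
 Des cat\'egories ab\'eliennes.
 \emph{Bull. Soc. Math. France} \textbf{90}, p.~323--448, 1962.

\bibitem{GL}
 W.~Geigle, H.~Lenzing.
 Perpendicular categories with applications to representations and
sheaves.
 \emph{J. Algebra} \textbf{144}, p.~273--343, 1991.

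\bibitem{HL}
 J.~Holstein, A.~Lazarev.
 Categorical Koszul duality.
 \emph{Adv. Math.} \textbf{409}, 2022.

\bibitem{Kel}
 B.~Keller.
 Deriving DG categories.
 \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{27}, p.~63--102, 1994.

\bibitem{Kr}
 H.~Krause.
 Localization theory for triangulated categories.
 In: \emph{Triangulated categories}, London Math. Soc. Lecture Note
Series, 375, 2010.  arXiv:0806.1324.

\bibitem{KS}
 H.~Krause, J.~\v S\v tov\'\i\v cek.
 The telescope conjecture for hereditary rings via Ext-orthogonal pairs.
 \emph{Adv. Math.} \textbf{225}, p.~2341--2364, 2010.

\bibitem{Neem}
 A.~Neeman.
 Triangulated categories.
 Annals of Math. Studies, 148, Princeton Univ. Press, 2001.

\bibitem{Neem2}
 A.~Neeman.
 On the derived category of sheaves on a manifold.
 \emph{Documenta Math.} \textbf{6}, p.~483--488, 2001.

\bibitem{NS}
 P.~Nicol\'as, M.~Saor\'\i n.
 Parametrizing recollement data for triangulated categories.
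 \emph{J. Algebra} \textbf{322}, p.~1220--1250, 2009.

\bibitem{Por}
 M.~Porta.
 The Popescu--Gabriel theorem for triangulated categories.
 \emph{Adv. Math.} \textbf{225}, p.~1669--1715, 2010.  arXiv:0706.4458.

\bibitem{Pkoszul}
 L.~Positselski.
 Two kinds of derived categories, Koszul duality, and
comodule-contramodule correspondence.
 \emph{Mem. Amer. Math. Soc.} \textbf{212}, no.~996, 2011.

\bibitem{Pper}
 L.~Positselski.
 Abelian right perpendicular subcategories in module categories.
 arXiv:1705.04960.

\bibitem{Pedg}
 L.~Positselski.
 Exact DG-categories and fully faithful triangulated inclusion functors.
 arXiv:2110.08237.

\bibitem{PS}
 L.~Positselski, J.~\v S\v tov\'\i\v cek.
 Coderived and contraderived categories of locally presentable abelian
DG-categories.
 arXiv:2210.08237.

\bibitem{Toen}
 B.~To\"en.
 The homotopy theory of dg-categories and derived Morita theory.
 \emph{Invent. Math.} \textbf{167}, p.~615--667, 2007.

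\end{thebibliography}

\end{document}
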